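\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, amsfonts}
\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}

\begin{document}

\title[Univalent means of a conformal map]{Univalent polynomial means of an arbitrary conformal map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary function $f(z)=z+a_2z^2+\ldots$ univalent in the unit disc $\DD$ and every $n\ge10$, we construct a univalent polynomial $p_n$ of degree at most $n$ such that
\[
f\left(\left(1-\frac9n\right)\DD\right)\subset p_n(\DD)\subset f(\DD).
\]
Its coefficients are the $a_j$ times explicit factors that do not depend on $f$. This lowers the upper bound for the Andrievskii--Ruscheweyh constant from $73$ to $9$. We also prove that the Ces\`aro means of any integer order $\alpha\ge25$ of any univalent function are univalent in the whole disc and subordinate to the function. Thus Fej\'er's theorem on Ces\`aro means holds, with a larger order, without any assumption on the shape of $f(\DD)$.
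\end{abstract}

\maketitle

\section{Introduction}

In geometric function theory and its applications it is often necessary to replace a conformal map by a polynomial without losing univalence and without leaving the image domain. For example, polynomials with values in a given domain are used to stabilize discrete dynamical systems by delayed feedback \cite{Sol}. There one wants a small degree and explicit coefficients.

Let $\DD_r=\{z:|z|<r\}$ and $\DD=\DD_1$, and let $S$ be the class of functions $f(z)=\sum_{j\ge1}a_jz^j$, $a_1=1$, that are univalent in $\DD$. Andrievskii and Ruscheweyh \cite{AR} proved that there is an absolute constant $c$ with the following property. For every $f\in S$ and every $n\ge2c$ there is a polynomial $p$ of degree at most $n$, univalent in $\DD$, such that $p(0)=0$ and
\begin{equation}\label{AR}
f(\DD_{1-c/n})\subset p(\DD)\subset f(\DD).
\end{equation}

\begin{problem}\label{p1}
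Find the infimum $c_0$ of the constants $c$ with this property.
\end{problem}

The best bounds known to us are those of Greiner \cite{Gr} (see also \cite{AR2,GR}):
\[
\pi\le c_0<73.
\]
The lower bound comes from the Koebe function. Solyanik \cite{Sol} suggested that a better constant and simpler coefficients should be obtainable.

The most familiar candidates for $p$ are the Ces\`aro means
\[
\sigma_n^\alpha f(z)=\sum_{j=1}^n\frac{A_{n-j}^\alpha}{A_n^\alpha}\,a_jz^j,\qquad A_n^\alpha=\binom{n+\alpha}{n}.
\]
Fej\'er \cite{Fe} showed that $\sigma_n^3f$ is univalent if $f$ has real coefficients and is convex in the direction of the imaginary axis. Other special classes were treated by Robertson \cite{Ro}, Bustoz \cite{Bu} and Lewis \cite{Le}. Egerv\'ary \cite{Eg} proved that the third order means of $z/(1-z)$ are convex. By the convolution theorem of Ruscheweyh and Sheil-Small \cite{RS}, it follows that $\sigma_n^3f$ is univalent for every close-to-convex $f$.

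This argument does not extend to $S$. The de la Vall\'ee Poussin means are also convolutions with convex polynomials \cite{PS}, and Epstein and Schoenberg \cite{ES} showed that they do not preserve univalence. This leads to a second question, to which we have found no answer in the literature.

\begin{problem}\label{p2}
Is there an order $\alpha$ such that $\sigma_n^\alpha f$ is univalent in $\DD$ for all $f\in S$ and all $n\ge1$?
\end{problem}

We answer Problem \ref{p2} affirmatively. For Problem \ref{p1} we prove that $c_0\le9$; we do not determine the exact value of $c_0$. The general plan of approximating a dilation of $f$ by linear means, with the error measured on the local scale of the image, goes back to \cite{AR}. In our version only the values of the polynomial have to be estimated, and univalence is obtained by a further small dilation.

\section{Auxiliary results}

We use two known facts about $g\in S$. By the growth theorem \cite[Ch.~2]{Du}, the image of the disc $|\zeta|\le\rho<1$ under $g$ contains the disc $|w|\le\rho/(1+\rho)^2$. By the theorem of de Branges \cite{dB} (the Bieberbach and Rogosinski conjectures), if $\psi:\DD\to\DD$ is holomorphic and $\psi(0)=0$, then
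\begin{equation}\label{dB}
g(\psi(\zeta))=\sum_{k\ge1}c_k\zeta^k\quad\text{with}\quad |c_k|\le k.
\end{equation}
Both facts will be applied to the Koebe transform
\begin{equation}\label{g}
g(\zeta)=\frac{f\left(\eta\,\frac{\zeta+r}{1+r\zeta}\right)-f(r\eta)}{\eta(1-r^2)f'(r\eta)},\qquad |\eta|=1,\quad 0<r<1,
\end{equation}
which belongs to $S$ whenever $f$ does.

We begin with a sufficient condition for univalence.

\begin{lemma}\label{l1}
Let $f\in S$, $0<\rho<r<1$ and $0<t<1$, and let $P$ be a polynomial with $P(0)=0$. Suppose that
\begin{equation}\label{close}
|P(\eta)-f(r\eta)|\le\frac{\rho}{(1+\rho)^2}\,(1-r^2)|f'(r\eta)|\quad\text{for all }|\eta|=1,
\end{equation}
and that
\begin{equation}\label{dil}
\frac{\rho}{1-\rho^2}\cdot\frac{1-r^2}{r}\cdot\frac{(1+t^2)^2}{4t(1-t^2)}<1.
\end{equation}
Then $p(z)=P(tz)$ is univalent in $\DD$, and
\[
f(\DD_{tr_-})\subset p(\DD)\subset f(\DD_{tr_+}),\quad\text{where}\quad r_\pm=\frac{r\pm\rho}{1\pm r\rho}.
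\]
\end{lemma}

\begin{proof}
The function $(\zeta+r)/(1+r\zeta)$ maps the disc $|\zeta|\le\rho$ onto the closed disc $\Delta$ with diameter $[r_-,r_+]\subset(0,1)$. The center and radius of $\Delta$ are
\[
m=\frac{r(1-\rho^2)}{1-r^2\rho^2},\qquad M=\frac{\rho(1-r^2)}{1-r^2\rho^2}.
\]
By \eqref{close} and the growth theorem for \eqref{g}, we have $P(\eta)\in f(\eta\Delta)$ for $|\eta|=1$. In particular, the curve $P(\partial\DD)$ lies in the simply connected domain $f(\DD)$, and the argument principle gives $P(\overline\DD)\subset f(\DD)$.

Hence $\omega=f^{-1}\circ P$ is holomorphic on $\overline\DD$, with $\omega(0)=0$ and $\omega(\eta)/\eta\in\Delta$ for $|\eta|=1$. By the maximum principle,
\begin{equation}\label{om}
\omega(z)=z\,(m+M\varphi(z)),\qquad |\varphi|\le1\ \text{ in }\DD,
\end{equation}
with $\varphi$ holomorphic. Put $X=t/(1-t^2)$. For $|z|\le t$ the Schwarz--Pick lemma yields Dieudonn\'e's estimate
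\[
|(z\varphi(z))'|\le|\varphi(z)|+X\left(1-|\varphi(z)|^2\right)\le X+\frac1{4X}=\frac{(1+t^2)^2}{4t(1-t^2)}.
\]
Now \eqref{dil} shows that $|\omega'-m|<m$ in the disc $|z|\le t$. So $\Re\,\omega'>0$ there, and $\omega$ is univalent in this disc.

Finally, \eqref{om} gives $r_-|z|\le|\omega(z)|\le r_+|z|$. Therefore $\DD_{tr_-}\subset\omega(\DD_t)\subset\DD_{tr_+}$, and it remains to apply $f$.
\end{proof}

Next we construct a polynomial that satisfies \eqref{close}. Define
\begin{equation}\label{w}
w(u)=C\,(14-u)_+^5\,e^u,\qquad \Phi(u)=\int_u^\infty w(v)\,dv,\qquad u\ge0,
\end{equation}
where $x_+=\max(x,0)$ and $C$ is chosen so that $\Phi(0)=1$, that is,
\[
\frac1C=120\bigg(e^{14}-\sum_{j=0}^5\frac{14^j}{j!}\bigg).
\]

We will need the Laguerre polynomials
\[
L_k^{(\beta)}(u)=\binom{k+\beta}{k}\sum_{i=0}^k\frac{(-k)_i}{(\beta+1)_i}\frac{u^i}{i!},\qquad L_k=L_k^{(0)},
\]
where $(x)_i=x(x+1)\cdots(x+i-1)$. For an integer $\beta\ge0$ they form a complete orthogonal system on $(0,\infty)$ with weight $u^\beta e^{-u}$ and squared norms $(k+1)_\beta$. Moreover, for $u\ge0$ and $|\zeta|<1$,
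\begin{gather}
|L_k(u)|\le e^{u/2},\qquad \int_0^uL_{k-1}(v)\,dv=L_{k-1}(u)-L_k(u),\label{L1}\\
\exp\left(-\frac{u\zeta}{1-\zeta}\right)=1+\sum_{k\ge1}\left(L_k(u)-L_{k-1}(u)\right)\zeta^k;\label{L2}
\end{gather}
see \cite[\S\S5.1, 5.7, 7.21]{Sz}.

\begin{lemma}\label{l2}
The numbers $\ell_k=\int_0^\infty w(u)L_{k-1}(u)e^{-u}\,du$ satisfy
\[
\sum_{k\ge1}k|\ell_k|<\frac3{40}.
\]
\end{lemma}

\begin{proof}
Termwise integration gives $\ell_k=\ell_1m_k$, where
\[
\ell_1=\frac{14^6C}{6}<0.008745,\qquad m_k=\sum_{i=0}^{k-1}\frac{(1-k)_i}{(7)_i}\frac{14^i}{i!}=\frac{L_{k-1}^{(6)}(14)}{L_{k-1}^{(6)}(0)}.
\]
The three-term recurrence for the Laguerre polynomials becomes
\[
(k+6)m_{k+1}=(2k-9)m_k-(k-1)m_{k-1},\qquad m_1=1.
\]
The first twelve of these rational numbers, rounded to six places, are
\[
\begin{array}{c|r@{\qquad}c|r@{\qquad}c|r}
k&m_k&k&m_k&k&m_k\\ \hline
1&1.000000&5&-0.155556&9&-0.009376\\
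2&-1.000000&6&-0.034343&10&-0.025613\\
3&0.500000&7&0.056229&11&-0.012335\\
4&0.055556&8&0.037477&12&0.005634
\end{array}
\]
Consequently,
\begin{equation}\label{head}
\sum_{k=1}^{12}k|m_k|<6.944,\qquad \sum_{k=1}^{12}(k)_4\,m_k^2>324.86.
\end{equation}

To estimate the remaining terms, we integrate termwise once more and use $(5)_i(5+i)(6+i)=30\,(7)_i$:
\[
\int_0^{14}u^4(14-u)L_{k-1}^{(4)}(u)\,du=\frac{14^6}{720}\,(k)_4\,m_k.
\]
The left side is the inner product of $(14-u)_+e^u$ and $L_{k-1}^{(4)}$ with weight $u^4e^{-u}$. By Bessel's inequality,
\begin{align*}
\left(\frac{14^6}{720}\right)^2\sum_{k\ge1}(k)_4\,m_k^2&\le\int_0^{14}u^4(14-u)^2e^u\,du\\
&\le e^{14}\int_0^\infty(14-s)^4s^2e^{-s}\,ds=33200\,e^{14}.
\end{align*}
Hence $\sum_{k\ge1}(k)_4m_k^2<365.09$, and \eqref{head} gives $\sum_{k\ge13}(k)_4m_k^2<40.23$. Further,
\[
\frac{k^2}{(k)_4}=\frac{2k+1}{2(k+1)(k+2)}-\frac{2k+3}{2(k+2)(k+3)},
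\]
so $\sum_{k\ge13}k^2/(k)_4=9/140$. By the Cauchy--Schwarz inequality,
\[
\sum_{k\ge13}k|m_k|\le\left(40.23\cdot\frac9{140}\right)^{1/2}<1.609.
\]
Thus $\sum_{k\ge1} k|\ell_k|<0.008745\,(6.944+1.609)<0.075$.
\end{proof}

\begin{lemma}\label{l3}
Let $f\in S$, $N=n+1$, $r=e^{-7/N}$, and
\[
P(z)=\sum_{j=1}^n\Phi\left(\frac{14j}{N}\right)r^ja_jz^j.
\]
Then
\[
|P(\eta)-f(r\eta)|\le\frac3{40}\,(1-r^2)|f'(r\eta)|\quad\text{for all }|\eta|=1.
\]
\end{lemma}

\begin{proof}
Replacing $f$ by $f(qz)/q$ and letting $q\uparrow1$, we may assume that $\sum|a_j|<\infty$.

By Lemma \ref{l2} and \eqref{L1}, the Laguerre series $\sum_{k\ge1}\ell_kL_{k-1}$ of the continuous function $w$ converges uniformly on bounded subintervals of $[0,\infty)$. By completeness its sum is $w$. Integrating from $0$ to $u$, we get
\begin{equation}\label{Phi}
\Phi(u)-1=\sum_{k\ge1}\ell_k\left(L_k(u)-L_{k-1}(u)\right),\qquad u\ge0.
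\end{equation}

The function
\[
z(\zeta)=\exp\left(-\frac7N\cdot\frac{1+\zeta}{1-\zeta}\right)=r\exp\left(-\frac{14}N\cdot\frac{\zeta}{1-\zeta}\right)
\]
maps $\DD$ into $\DD$, and $z(0)=r$. Write $f(\eta z(\zeta))=f(r\eta)+\sum_{k\ge1}b_k\zeta^k$. We apply \eqref{dB} to the function \eqref{g} with $\psi(\zeta)=(z(\zeta)-r)/(1-rz(\zeta))$ and obtain
\begin{equation}\label{bk}
|b_k|\le k\,(1-r^2)|f'(r\eta)|.
\end{equation}
On the other hand, with $u_j=14j/N$, formula \eqref{L2} gives
\[
b_k=\sum_{j\ge1}a_j(r\eta)^j\left(L_k(u_j)-L_{k-1}(u_j)\right).
\]
Since $\Phi(u_j)=0$ for $j>n$, it follows from \eqref{Phi} that
\[
P(\eta)-f(r\eta)=\sum_{j\ge1}a_j(r\eta)^j\left(\Phi(u_j)-1\right)=\sum_{k\ge1}\ell_kb_k.
\]
The double series converges absolutely because $r^j|L_k(u_j)|\le r^je^{u_j/2}=1$. The claim now follows from \eqref{bk} and Lemma \ref{l2}.
\end{proof}

The last lemma is an estimate of the same kind for the Ces\`aro means, evaluated slightly outside the unit disc.

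\begin{lemma}\label{l4}
Let $f\in S$ and $n\ge2$. Define $r,t\in(0,1)$ by
\begin{equation}\label{rt}
t=\frac{3+r}{4},\qquad rt=\frac{n}{n+25},
\end{equation}
and put $P(z)=(\sigma_n^{25}f)(z/t)$. Then for all $|\eta|=1$,
\[
|P(\eta)-f(r\eta)|\le\frac{r(4+r)^2}{12(3+r)(1+r)^2}\,(1-r^2)|f'(r\eta)|.
\]
\end{lemma}

\begin{proof}
Write $A_n=A_n^{25}$ and $\tau=rt$. Note that $1-\tau=(1-r)(4+r)/4$. For $h$ holomorphic in $\DD$ set
\[
\Lambda[h]=\frac1{2\pi}\int_{-\pi}^{\pi}h(re^{i\theta})K(\theta)\,d\theta,\qquad K(\theta)=\frac{(\tau e^{i\theta})^{-n}}{A_n(1-\tau e^{i\theta})^{26}}.
\]
Then $\Lambda[z^j]=t^{-j}A_{n-j}/A_n$ for $j\le n$, and $\Lambda[z^j]=0$ for $j>n$. In particular,
\[
\Lambda[1]=1,\qquad \Lambda[z]=r,\qquad \Lambda[f(\eta z)]=P(\eta).
\]
Let $\zeta=(z-r)/(1-rz)$. The function $\zeta/(1+r\zeta)=(z-r)/(1-r^2)$ is annihilated by $\Lambda$. So, with $g$ as in \eqref{g},
\[
E:=\frac{P(\eta)-f(r\eta)}{\eta(1-r^2)f'(r\eta)}=\Lambda\left[g(\zeta)-\frac{\zeta}{1+r\zeta}\right].
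\]

We estimate the two factors of the integrand separately. For $z=re^{i\theta}$ put
\[
x=|\zeta|,\qquad s=\frac{x}{\sqrt{1-x^2}},\qquad V=\frac{2\sqrt\tau}{1-\tau},\qquad v=V\left|\sin\frac\theta2\right|.
\]
Then $s=|z-r|/(1-r^2)=\kappa v$, where
\[
\kappa^2=\frac{r^2(1-\tau)^2}{\tau(1-r^2)^2}=\frac{r}{(1+r)^2}\cdot\frac{(4+r)^2}{4(3+r)}\le\frac{25}{64}.
\]
We have to show that $|E|\le\kappa^2/3$. By \eqref{dB},
\begin{align*}
\left|g(\zeta)-\frac{\zeta}{1+r\zeta}\right|&\le\sum_{k\ge2}(k+1)x^k=s^2\left(3+4x+\frac{2x^2}{1-x}\right)\le s^2(3+4s+4s^2)\\
&\le\kappa^2v^2\left(3+\frac52v+\frac{25}{16}v^2\right)\le\frac{10}3\,\kappa^2v^2(1+v^2)^2.
\end{align*}
The last step uses the positivity of $\frac13-\frac52v+\frac{245}{48}v^2$.

Next, $|1-\tau e^{i\theta}|^2=(1-\tau)^2(1+v^2)$. Stirling's inequalities
\[
1\le \frac{k!}{\sqrt{2\pi k}\,(k/e)^k}\le e^{1/(12k)}
\]
give $A_n\tau^n(1-\tau)^{25}\ge(50\pi\tau)^{-1/2}e^{-0.045}$, because $\frac1{12n}+\frac1{300}\le0.045$. Therefore
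\[
|K(\theta)|\le e^{0.045}\sqrt{\frac{25\pi}{2}}\;V\,(1+v^2)^{-13}.
\]
We change the variable from $\theta$ to $v$ and use $e^{0.045}\sqrt{50/\pi}<4.18$:
\[
|E|\le\frac{10}3\cdot4.18\,\kappa^2\int_0^V\frac{H(v)\,dv}{\sqrt{1-v^2/V^2}},\qquad H(v)=\frac{v^2}{(1+v^2)^{11}}.
\]
Since
\[
\int_0^V\left(\frac1{\sqrt{1-v^2/V^2}}-1\right)\frac{dv}{v}=\log2,
\]
the integral in the estimate for $|E|$ does not exceed
\begin{align*}
\int_0^\infty H(v)\,dv+\log2\cdot\max_{v\ge0}vH(v)&=\frac{\Gamma(\frac32)\Gamma(\frac{19}2)}{2\,\Gamma(11)}+\log2\cdot\left(\frac3{19}\right)^{3/2}\left(\frac{19}{22}\right)^{11}\\
&<0.0146+0.0088=0.0234.
\end{align*}
As $\frac{10}3\cdot4.18\cdot0.0234<\frac13$, the lemma follows.
\end{proof}

\section{The main results}

We first treat Problem \ref{p1}. Recall that $\Phi$ is defined in \eqref{w}.

\begin{theorem}\label{t1}
Let $f\in S$ and $n\ge10$. Then the polynomial
\begin{equation}\label{pn}
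p_n(z)=\sum_{j=1}^n\Phi\left(\frac{14j}{n+1}\right)\exp\left(-\frac{7j}{n+1}-\frac{0.63j}{n}\right)a_jz^j
\end{equation}
is univalent in $\DD$, and
\[
f(\DD_{1-9/n})\subset p_n(\DD)\subset f(\DD).
\]
In particular, $c_0\le9$.
\end{theorem}

\begin{proof}
Let $N$, $r$ and $P$ be as in Lemma \ref{l3}. Put $d=0.63/n$ and $t=e^{-d}$, so that $p_n(z)=P(tz)$. Define $\rho\in(0,1)$ by $\rho/(1+\rho)^2=3/40$. Then
\[
\frac{1+\rho}{1-\rho}=\sqrt{\frac{10}7},\qquad \frac{\rho}{1-\rho^2}=\frac3{40}\sqrt{\frac{10}7}<0.09.
\]
In particular $\rho<0.09<r$. Condition \eqref{close} holds by Lemma \ref{l3}.

To check \eqref{dil}, we use the inequalities $x\le\sinh x\le xe^{x^2/6}$ and $\cosh^2x\le e^{x^2}$ for $x\ge0$. The left side of \eqref{dil} is less than
\begin{align*}
0.09\,\sinh\frac7N\cdot\frac{\cosh^2d}{\sinh d}&\le\frac nN\exp\left(\frac{49}{6N^2}+d^2\right)\\
&\le\exp\left(\frac1N\left(-1+\frac{49}{6N}+Nd^2\right)\right).
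\end{align*}
This is less than $1$, since $49/(6N)<0.75$ and $Nd^2<0.05$ for $n\ge10$.

By Lemma \ref{l1}, $p_n$ is univalent and $f(\DD_{tr_-})\subset p_n(\DD)\subset f(\DD)$. Finally,
\[
\frac{1-r_-}{1+r_-}=\frac{1+\rho}{1-\rho}\cdot\frac{1-r}{1+r}=\sqrt{\frac{10}7}\,\tanh\frac7{2N}<\frac{\sqrt{70}}{2N},
\]
whence
\[
1-tr_-\le(1-t)+(1-r_-)<\frac{0.63+\sqrt{70}}{n}<\frac9n.\qedhere
\]
\end{proof}

The next theorem solves Problem \ref{p2}.

\begin{theorem}\label{t2}
Let $f\in S$, and let $n\ge1$ and $\alpha\ge25$ be integers. Then $\sigma_n^\alpha f$ is univalent in $\DD$, and $\sigma_n^\alpha f(\DD)\subset f(\DD)$. Moreover, for $n\ge22$,
\begin{equation}\label{cov}
f(\DD_{1-46/(n+25)})\subset\sigma_n^{25}f(\DD).
\end{equation}
\end{theorem}

\begin{proof}
For $n=1$ the mean is $z/(\alpha+1)$, and the claim follows from the Koebe one-quarter theorem. So let $n\ge2$.

First let $\alpha=25$. Take $r$, $t$ and $P$ from Lemma \ref{l4}, so that $\sigma_n^{25}f(z)=P(tz)$, and put
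\[
\rho=\frac{2r}{4+5r}<\min\left(r,\frac29\right).
\]
Then $\rho/(1+\rho)^2=2r(4+5r)/(4+7r)^2$. Condition \eqref{close} follows from Lemma \ref{l4}, because
\begin{multline*}
24(4+5r)(3+r)(1+r)^2-(4+r)^2(4+7r)^2\\
=32+8r+72r^2+248r^3+71r^4>0.
\end{multline*}
Further,
\[
\frac{\rho}{1-\rho^2}=\frac{r}{2(1+r)}\cdot\frac{16+36r+20r^2}{16+40r+21r^2}<\frac{r}{2(1+r)}.
\]
The function $2t(1+t)-(1+t^2)^2=2t-1-t^4$ is concave and is nonnegative at $t=3/4$ and $t=1$. Since $3/4<t<1$, we get
\[
\frac{(1+t^2)^2}{4t(1-t^2)}\le\frac1{2(1-t)}=\frac2{1-r}.
\]
The last two estimates give \eqref{dil}. By Lemma \ref{l1}, $\sigma_n^{25}f$ is univalent and maps $\DD$ into $f(\DD)$. The inclusion \eqref{cov} also follows from that lemma, since by \eqref{rt},
\[
1-tr_-\le(1-t)+\frac{(1-r)(1+\rho)}{1-r\rho}\le\left(\frac14+\frac{11}7\right)(1-r)<\frac{46}{n+25}.
\]

For larger $\alpha$ we use induction and a classical argument of Laguerre. If a polynomial $q$ of degree at most $n$ has no zeros in $\DD$, then, summing over its zeros $z_i$,
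\[
\Re\frac{zq'(z)}{q(z)}=\sum_i\Re\frac{z}{z-z_i}\le\frac n2,\qquad z\in\DD.
\]
Hence $\beta q-zq'$ has no zeros in $\DD$ for any $\beta>n/2$.

Let $p=\sigma_n^\alpha f$ and $\beta=n+\alpha+1$. Comparing coefficients, we see that
\[
\beta\,\sigma_n^{\alpha+1}f=\beta p-zp'.
\]
Taking $q=p-b$ with $b\notin p(\DD)$, we obtain $\sigma_n^{\alpha+1}f(\DD)\subset p(\DD)$.

A polynomial $p$ is univalent in $\DD$ if and only if the polynomials
\[
q_\xi(z)=\frac{p(z)-p(\xi z)}{(1-\xi)z},\qquad |\xi|\le1,\quad\xi\ne1,
\]
have no zeros in $\DD$. Replacing $p$ by $\beta p-zp'$ replaces $q_\xi$ by $(\beta-1)q_\xi-zq_\xi'$. Therefore the univalence of $\sigma_n^\alpha f$ implies that of $\sigma_n^{\alpha+1}f$, which completes the induction.
\end{proof}

\begin{corollary}
A function $f(z)=z+a_2z^2+\ldots$ holomorphic in $\DD$ is univalent if and only if all the polynomials $\sigma_n^{25}f$, $n\ge1$, are univalent in $\DD$.
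\end{corollary}

Indeed, $\sigma_n^{25}f\to f$ locally uniformly in $\DD$, so the converse of Theorem \ref{t2} follows from Hurwitz's theorem.

\subsection{Remarks}
The factors multiplying $a_j$ in \eqref{pn} are real and independent of $f$. Hence $p_n$ has real coefficients, or $T$-fold symmetry, whenever $f$ does. The numbers $9$ and $25$ come from our choice of parameters, and we do not claim that either is optimal.

\section{The approximation problem and coverings}

Let $\Omega\ne\CC$ be a simply connected domain containing $0$, and let $f$ map $\DD$ conformally onto $\Omega$ with $f(0)=0$. The \emph{maximal range} $\Omega_n$ is the union of the sets $p(\DD)$ over all polynomials $p$ of degree at most $n$ with $p(0)=0$ and $p(\DD)\subset\Omega$; see \cite{AR2}. Theorem \ref{t1}, applied to $f/f'(0)$, shows that
\[
f(\DD_{1-9/n})\subset\Omega_n,\qquad n\ge10.
\]
In the stabilization problem of \cite{Sol} the polynomial is normalized at the points $0$ and $1$. For this normalization we obtain the following bound on the degree.

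\begin{corollary}
Suppose that $1\in\Omega$ and
\[
n>\frac{9}{1-|f^{-1}(1)|}.
\]
Then there is a polynomial $q$ of degree at most $n$, univalent in $\DD$, such that $q(0)=0$, $q(1)=1$ and $q(\overline\DD)\subset\Omega$.
\end{corollary}

\begin{proof}
We have $n\ge10$ and $1\in f(\DD_{1-9/n})$. Define $p_n$ by \eqref{pn} with the Taylor coefficients of $f$. By Theorem \ref{t1}, $p_n(z_0)=1$ for some $z_0\in\DD\setminus\{0\}$, and we take $q(z)=p_n(z_0z)$.
\end{proof}

\section{A final conjecture}

The order in Theorem \ref{t2} cannot be lowered to $2$. For the Koebe function $f(z)=z/(1-z)^2$ we have
\[
\sigma_3^2f(z)=\frac1{10}\left(6z+6z^2+3z^3\right),
\]
and both zeros of the derivative have modulus $\sqrt{2/3}<1$. The inductive step in the proof of Theorem \ref{t2} is valid for every $\alpha\ge0$. So the least integer order in Problem \ref{p2} lies between $3$ and $25$. The case of close-to-convex functions suggests the following statement, which we have not been able to prove.

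\begin{conjecture}
For every $f\in S$ and every $n\ge1$, the polynomial $\sigma_n^3f$ is univalent in $\DD$.
\end{conjecture}

\end{document}
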